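\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ergodicity of the fractional Langevin SDE]{A short proof of exponential ergodicity\\ for the fractional Langevin SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Majka and Wang showed that many heavy-tailed Gibbs measures are approached exponentially fast by an SDE with $\alpha$-stable noise and a nonlocal drift. We give a short proof of their theorem. One formula for the drift covers all dimensions and all $\alpha\in(0,2)$, one jump of the noise replaces the heat kernel estimates, and the invariance of the Gibbs measure is checked directly. Apart from textbook material, we use only Priola's theorem on stable SDEs with bounded H\"older drift. We also show that, in the unweighted total variation norm, an exponential rate requires some condition on the initial law.
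\end{abstract}
\maketitle

\section{Introduction}

Consider a potential $V:\R^d\to\R$ and the probability measure
\[
\mu(dx)=\frac{\rho(x)\,dx}{\int_{\R^d}\rho(y)\,dy},\qquad \rho:=e^{-V}.
\]
A standard way to sample from $\mu$ is to run the Langevin diffusion, but for heavy-tailed $\mu$ this process may fail to converge exponentially fast \cite{RT}. Fractional Langevin Monte Carlo \cite{Sim,NSR} uses instead the SDE
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dZ_t,
\end{equation}
where $Z$ is the rotationally invariant $\alpha$-stable process, $\alpha\in(0,2)$. The L\'evy density and the generator of $Z$ are
\[
\nu(z)=\frac{c_{d,\alpha}}{|z|^{d+\alpha}},\qquad
\A f(x)=-(-\Delta)^{\alpha/2}f(x)=\frac12\int_{\R^d}\big[f(x+z)+f(x-z)-2f(x)\big]\nu(z)\,dz,
\]
with $c_{d,\alpha}=\alpha2^{\alpha-1}\Gamma(\frac{d+\alpha}2)/(\pi^{d/2}\Gamma(1-\frac\alpha2))$. Following \cite{HMW}, the \emph{fractional drift} $b$ is defined by
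\begin{align}
\rho(x)b(x)&=C_{d,2-\alpha}\int_{\R^d}\frac{\nabla\rho(y)}{|x-y|^{d+\alpha-2}}\,dy&&\text{if } d>2-\alpha,\label{b1}\\
\rho(x)b(x)&=\int_{-\infty}^x\A\rho(u)\,du&&\text{if } d\le2-\alpha,\label{b2}
\end{align}
where $C_{d,2-\alpha}=\Gamma(\frac{d+\alpha-2}2)/(2^{2-\alpha}\pi^{d/2}\Gamma(1-\frac\alpha2))$. The second case means that $d=1$ and $\alpha\le1$.

Well-posedness and exponential ergodicity of \eqref{sde} are due to Huang, Majka and Wang \cite{HMW}. They estimate the two drifts separately. They then obtain the strong Feller property and irreducibility from heat kernel estimates, with different references for $\alpha<1$, $\alpha=1$ and $\alpha>1$, and from the positivity of a Dirichlet heat kernel. Meyn--Tweedie theory completes their argument. The later ergodicity criterion of Zhang and Zhang \cite{ZZ} for general stable-driven SDEs also rests on two-sided heat kernel bounds. Our aim is a proof that needs none of these tools.

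We restate the hypothesis of \cite{HMW} in terms of $\rho$, using $\rho'=-\rho V'$ and $\rho''=\rho\,(V'^2-V'')$.

\medskip
\noindent{\bf Assumption (A).} {\it The function $V$ is radial, and we write $\rho(x)=\rho(|x|)$. We have $\rho(r)=O(r^{-d-\alpha})$ as $r\to\infty$, and in addition:
\begin{itemize}
\item[\rm(i)] if $d>2-\alpha$, then $V\in C^1(\R^d)$, $|\nabla\rho|\in L^1\cap C_b$, $\rho'(r)<0$ for all large $r$, and
\begin{equation}\label{unused}
\int_0^\infty|\rho'(r)|r^d\,dr<\infty,\qquad\int_0^\infty\rho'(r)r^d\,dr<0;
\end{equation}
\item[\rm(ii)] if $d\le2-\alpha$, then $V\in C^2(\R)$, $\rho\in L^1\cap C_b^2$, $\rho''(r)=O(r^{-3})$ and $\liminf_{r\to\infty}r^3\rho''(r)\ge0$.
\end{itemize}}

Initial values are always independent of $Z$. We write $\mu_0$ for the law of $X_0$ and $\mathcal L(X_t)$ for that of $X_t$. For a signed measure $\sigma$, put $\|\sigma\|_{\Var,V_0}=\sup_{|f|\le V_0}|\sigma(f)|$ and $\|\sigma\|_{\Var}=\|\sigma\|_{\Var,1}$.

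\begin{theorem}[{cf.\ \cite[Theorem 1.1]{HMW}}]\label{main}
Let Assumption {\rm(A)} hold. Then \eqref{sde} has a pathwise unique, non-explosive strong solution, and $\mu$ is its only invariant probability measure. For each $\beta\in(0,\alpha)$ there are $C,\lambda>0$ such that, with $V_0(x)=(1+|x|)^\beta$,
\begin{equation}\label{rate}
\|\mathcal L(X_t)-\mu\|_{\Var,V_0}\le C\mu_0(V_0)e^{-\lambda t}
\end{equation}
for all $t\ge0$ and all initial laws $\mu_0$. Moreover, $\|\mathcal L(X_t)-\mu\|_{\Var}\to0$ for every $\mu_0$.
\end{theorem}

Since $V_0\ge1$, and $V_0(x)\ge|x|$ for $\beta=1$, we recover \cite[Corollary 1.2]{HMW}.

\begin{corollary}\label{cor}
Under Assumption {\rm(A)}, $\mathcal L(X_t)\to\mu$ exponentially fast in total variation whenever $\mu_0$ has a finite moment of some positive order. If $\alpha>1$ and $\mu_0$ has a finite first moment, the same is true in the $L^1$-Wasserstein distance.
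\end{corollary}

\begin{remark}[The endpoint $\beta=0$]
The statement in \cite{HMW} allows $\beta=0$, while the proof there takes $\beta>0$. What that proof yields for $\beta=0$ is covered by Corollary \ref{cor}. Read literally, the case $\beta=0$ would give an exponential rate for \emph{every} initial law, and this is false.

Indeed, let $d=\alpha=1$ and $\rho(x)=1/(1+x^2)$, so that (A) holds. The Cauchy semigroup maps $\rho$ to $(1+t)/((1+t)^2+x^2)$. Hence $\A\rho(x)=(x^2-1)/(1+x^2)^2$ and $b(x)=-x$. Thus $X_t$ is the sum of $e^{-t}X_0$ and an independent symmetric random variable. If $\Pp(X_0>r)=1/\log r$ for $r\ge e$, then for $t\ge1$,
\[
\|\mathcal L(X_t)-\mu\|_{\Var}\ge\Pp(X_t>e^t)-\mu((e^t,\infty))\ge\tfrac12\Pp(X_0>e^{2t})-e^{-t}=\frac1{4t}-e^{-t}.
\]
\end{remark}

\begin{remark}
We never use \eqref{unused}. Both conditions in fact follow from the rest of (A), because $\rho'$ is eventually negative and $-\int_0^R\rho'(r)r^d\,dr\to d\int_0^\infty\rho(r)r^{d-1}\,dr\in(0,\infty)$.
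\end{remark}

\begin{remark}[The method and its sources]
There are three simplifications.

(1) In both cases $\rho b$ equals the single integral \eqref{J}, from which regularity and dissipativity can be read off. This integral is the fractional gradient $\nabla^{\alpha-1}\rho$, as used by Biler, Imbert and Karch \cite{BIK}. Related convolution formulas for the drift appear in \cite{Oe,KMS}.

(2) The process can leave a ball by one jump, and the landing point has a density bounded below uniformly in the starting point. This gives a minorization. The computation is the Ikeda--Watanabe formula \cite{IW}, and similar uses of one jump can be found in \cite{Laf,Oe}. The final contraction argument is that of Hairer and Mattingly \cite{HM}, which we reproduce.

(3) We prove invariance by a first-order expansion on Lipschitz functions, localized with a Lyapunov function in the manner of Khasminskii \cite{Kha}. In \cite{HMW}, invariance is deduced from the identity in Lemma \ref{flux}(b) by a criterion that requires $C_c^\infty$ to be a core of the generator. The core property is not verified there; see \cite{Oe,KMS} for discussions of this issue in general. One could also pass through Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. Our argument needs neither a core nor that theorem.
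\end{remark}

Section \ref{s2} contains the estimates for the drift. In Section \ref{s3} we construct the solution, establish the minorization and the invariance of $\mu$, and prove Theorem \ref{main}. Assumption (A) is in force throughout, and $c,C$ denote positive constants that may change from line to line.

\section{Properties of the flux and the drift}\label{s2}

\subsection{Estimates common to both cases}
The function $\rho$ is positive, radial and $C^1$, and
\begin{equation}\label{H}
\rho(x)\le C(1+|x|)^{-d-\alpha},\qquad|\nabla\rho|\in L^1\cap L^\infty,\qquad\limsup_{r\to\infty}r^{d+1}\rho'(r)\le0.
\end{equation}
In case (i) this is immediate. In case (ii), $\rho''$ is integrable and $\rho$ is bounded, so $\rho'(r)=-\int_r^\infty\rho''(u)\,du$. This gives $\rho'(r)=O(r^{-2})$ and $\limsup_{r\to\infty} r^2\rho'(r)\le0$.

Define the \emph{flux}
\begin{equation}\label{J}
J(x):=\frac1{2\alpha}\int_{\R^d}z\,\big[\rho(x+z)-\rho(x-z)\big]\nu(z)\,dz.
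\end{equation}
The integral of the absolute value is bounded uniformly in $x$. On $\{|z|\le1\}$ this is because $\rho$ is Lipschitz, and on $\{|z|>1\}$ because $|z|\nu(z)$ is bounded and $\rho\in L^1$.

\begin{lemma}\label{flux}
The bounded vector field $J$ has the following properties.
\begin{itemize}
\item[\rm(a)] It is $\gamma$-H\"older continuous for every $\gamma\in(0,1]$ with $\gamma<2-\alpha$.
\item[\rm(b)] $\int\langle J,\nabla f\rangle\,dx=-\int\rho\,\A f\,dx$ for all $f\in C_c^\infty(\R^d)$.
\item[\rm(c)] $\limsup_{|x|\to\infty}|x|^{d+\alpha-2}\langle x,J(x)\rangle<0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) When $x$ is replaced by $x+h$, the bracket in \eqref{J} changes by at most $C(|z|\wedge|h|)\le C|z|^{1-\gamma}|h|^\gamma$. Using this for $|z|\le1$, and the boundedness of $|z|\nu(z)$ for $|z|>1$, we get
\[
|J(x+h)-J(x)|\le C|h|^\gamma\int_{\{|z|\le1\}}|z|^{2-\gamma}\nu(z)\,dz+C\|\rho(\cdot+h)-\rho\|_{L^1}\le C(|h|^\gamma+|h|).
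\]
Since $J$ is bounded, (a) follows.

(b) Put $g_x(z)=f(x+z)+f(x-z)-2f(x)$. Fubini's theorem and a translation in $x$ give
\[
\int\langle J,\nabla f\rangle\,dx=-\frac1{2\alpha}\int\rho(x)\int\langle z\nu(z),\nabla g_x(z)\rangle\,dz\,dx.
\]
The right-hand side converges absolutely, since $\nabla f$, like $\rho$, is Lipschitz and integrable. As $\operatorname{div}(z\nu(z))=-\alpha\nu(z)$, integration by parts turns the inner integral into $\alpha\int g_x\nu\,dz=2\alpha\A f(x)$. The boundary terms at $|z|=\varepsilon$ and $|z|=R$ are $O(\varepsilon^{2-\alpha})$ and $O(R^{-\alpha})$, so they vanish in the limit.

(c) Split the integral for $\langle x,J(x)\rangle$ at $|z|=|x|/2$. Let $\eta(x)=\sup_{r\ge|x|/2}\rho'(r)^+$, which is $o(|x|^{-d-1})$ by \eqref{H}. The number $|x+z|-|x-z|$ has the sign of $\langle x,z\rangle$ and modulus at most $2|z|$. So for $|z|\le|x|/2$ the mean value theorem gives
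\[
\langle x,z\rangle\big[\rho(x+z)-\rho(x-z)\big]\le2|x||z|^2\eta(x).
\]
Hence this region contributes at most $C|x|^{3-\alpha}\eta(x)=o(|x|^{2-d-\alpha})$. By the symmetry $z\mapsto-z$, the contribution of the other region, multiplied by $|x|^{d+\alpha-2}$, equals
\[
\frac{c_{d,\alpha}}\alpha\int\left[\I_{\{|y-x|>|x|/2\}}\frac{|x|^{d+\alpha-2}\langle x,y-x\rangle}{|y-x|^{d+\alpha}}\right]\rho(y)\,dy.
\]
The bracket has modulus at most $2^{d+\alpha-1}$ and tends to $-1$ for each fixed $y$. By dominated convergence, the expression tends to $-\alpha^{-1}c_{d,\alpha}\int\rho\,dy<0$.
\end{proof}

\subsection{Identification of the drift}

\begin{lemma}\label{drift}
In both cases $b=J/\rho$. Consequently, $b$ is locally $\gamma$-H\"older continuous for every $\gamma$ as in Lemma {\rm\ref{flux}(a)}, and
\begin{equation}\label{diss}
\langle x,b(x)\rangle\le C-c|x|^2,\qquad x\in\R^d.
\end{equation}
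\end{lemma}

\begin{proof}
Let $d>2-\alpha$ and $G(z)=C_{d,2-\alpha}|z|^{2-d-\alpha}$. The integral in \eqref{b1} converges absolutely by \eqref{H}. Since $G$ is even,
\[
\rho(x)b(x)=\frac12\int G(z)\,\nabla_z\big[\rho(x+z)-\rho(x-z)\big]\,dz.
\]
We have $(d+\alpha-2)C_{d,2-\alpha}=c_{d,\alpha}/\alpha$, that is, $\nabla G(z)=-z\nu(z)/\alpha$. Integration by parts therefore gives $J(x)$. The boundary terms are $O(\varepsilon^{2-\alpha})$ at $|z|=\varepsilon$ and $O(R^{1-d-2\alpha})$ at $|z|=R$.

Let $d\le2-\alpha$. Then $\|\rho(\cdot+z)+\rho(\cdot-z)-2\rho\|_{L^1}\le C(z^2\wedge1)$, because $\rho,\rho''\in L^1$. By Fubini's theorem, $\A\rho$ is integrable with integral zero, and $\int\rho\,\A f\,dx=\int f\,\A\rho\,dx$ for $f\in C_c^\infty(\R)$. So Lemma \ref{flux}(b) says that $J'=\A\rho$ in the sense of distributions. Since $\rho$ and $\A\rho$ are even, $J(0)=0=\int_{-\infty}^0\A\rho\,du$. Hence $J$ is the right-hand side of \eqref{b2}.

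The regularity of $b$ follows because $1/\rho$ is $C^1$. By Lemma \ref{flux}(c) and \eqref{H}, for large $|x|$ we have $\langle x,b(x)\rangle\le-c|x|^{2-d-\alpha}/\rho(x)\le-c|x|^2$. As $b$ is locally bounded, \eqref{diss} follows.
\end{proof}

\section{Properties of the solution}\label{s3}

We use the following known result. For $\alpha<1$ it follows from Picard iteration and Gronwall's lemma. For $\alpha\ge1$ it is due to Priola \cite[Theorem 1.1 and Section 4]{Pr}, and it is also used in \cite{HMW}.

\begin{proposition}\label{priola}
Let $a:\R^d\to\R^d$ be bounded. Assume that $a$ is Lipschitz if $\alpha<1$, and $\gamma$-H\"older continuous for some $\gamma\in(1-\alpha/2,1)$ if $\alpha\ge1$. Then the equation $dY_t=a(Y_t)\,dt+dZ_t$, $Y_0=x$, has a pathwise unique strong solution $Y^x$, and $\Ee|Y^x_t-Y^y_t|\le C_t|x-y|$ for each $t\ge0$.
\end{proposition}

Let $B_n=\{|x|<n\}$. Choose $\chi_n\in C_c^\infty(\R^d)$ with $\I_{B_n}\le\chi_n\le1$, and put $b_n=\chi_nb$. By Lemma \ref{drift}, Proposition \ref{priola} applies to $b_n$: take $\gamma=1$ if $\alpha<1$, and $\gamma=\frac34(2-\alpha)$ otherwise. Denote the solution by $X^n$, its semigroup by $P^n_t$, and its exit time from $B_n$ by $\tau_n$. Note that $P_t^n$ maps bounded Lipschitz functions to bounded Lipschitz functions.

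A solution with drift $b$, or with drift $b_m$ for $m\ge n$, can be continued after its exit from $B_n$ as a solution with drift $b_n$. It therefore equals $X^n$ on $[0,\tau_n]$. So the $X^n$ define a strong solution $X$ of \eqref{sde} on $[0,\sup_n\tau_n)$, and it is the only one. As usual, uniqueness implies the strong Markov property. Let $P_t$ be the semigroup of $X$.

From now on, fix $\beta\in(0,\alpha)$ and put $W(x)=(1+|x|^2)^{\beta/2}$. By \eqref{H}, $\mu(W)<\infty$.

\begin{lemma}\label{lyap}
The process $X$ does not explode. There are $\kappa,K>0$ such that, for all $n\ge1$ and $t\ge0$,
\begin{equation}\label{moment}
P^n_tW\le W+Kt,\qquad P_tW\le e^{-\kappa t}W+K/\kappa.
\end{equation}
\end{lemma}

\begin{proof}
The quantity $|W(x+z)+W(x-z)-2W(x)|$ is at most $C|z|^2(1+|x|)^{\beta-2}$ for $|z|\le(1+|x|)/2$, by Taylor's formula, and at most $C|z|^\beta$ otherwise. Hence $|\A W(x)|\le C(1+|x|)^{\beta-\alpha}\le C$. Since $\nabla W(x)=\beta W(x)x/(1+|x|^2)$, \eqref{diss} gives $\kappa,K>0$, independent of $n$, with
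\[
\A W+\langle b_n,\nabla W\rangle\le K-\kappa\chi_nW.
\]
By It\^o's formula, the processes
\[
W(X^n_t)-Kt\qquad\text{and}\qquad e^{\kappa(t\wedge\tau_n)}\big(W(X_{t\wedge\tau_n})-K/\kappa\big)
\]
are local supermartingales under each $\Pp^x$. They are bounded below on bounded time intervals, so they are supermartingales. The first gives the first bound in \eqref{moment}. It also gives $\Pp^x(\tau_n\le t)\le n^{-\beta}(W(x)+Kt)$, which excludes explosion. The second gives the other bound by Fatou's lemma.
\end{proof}

The next lemma takes the place of the strong Feller property and irreducibility.

\begin{lemma}\label{small}
For every $R>0$ there is a nonzero measure $m$ such that $P_1(x,\cdot)\ge m$ whenever $|x|\le R$.
\end{lemma}

\begin{proof}
Fix $n\ge R+1$, and put $\tau=\tau_n$ and $U=B_{n+1}\setminus B_n$. Choose $\delta\in(0,1)$ so that the event $\{\delta\|b_n\|_\infty+\sup_{s\le\delta}|Z_s|<1\}$ has probability at least $1/2$. On this event $\tau>\delta$, for every starting point with $|x|\le R$.

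Let $f\ge0$ be Borel. Before time $\tau$ the process does not visit $U$. So the strong Markov property at $\tau$ and the compensation formula for the jumps of $Z$ give
\begin{align*}
P_1f(x)&\ge\Ee^x\sum_{s\le\delta\wedge\tau,\ \Delta Z_s\ne0}(\I_UP_{1-s}f)(X_{s-}+\Delta Z_s)\\
&=\Ee^x\int_0^{\delta\wedge\tau}\!\!\int_UP_{1-s}f(y)\,\nu(y-X_{s-})\,dy\,ds
\ \ge\ \frac{c_{d,\alpha}}{2(2n+1)^{d+\alpha}}\int_0^\delta\!\!\int_UP_{1-s}f(y)\,dy\,ds.
\end{align*}
The last expression does not depend on $x$ and is positive for $f=1$. We take it as $m(f)$.
\end{proof}

\begin{proposition}\label{inv}
The measure $\mu$ is invariant for $(P_t)_{t\ge0}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that if $v$ is Lipschitz and vanishes outside $B_n$, then
\begin{equation}\label{first}
\mu(P^n_hv)-\mu(v)=o(h),\qquad h\downarrow0.
\end{equation}
If $X^n$ starts at $x$, then $|X^n_s-x-Z_h|\le h\|b_n\|_\infty+2\sup_{u\le h}|Z_u|$ for $s\le h$. Since $b_n$ is bounded and uniformly continuous, it follows that
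\[
\Ee^x\big|X^n_h-(x+Z_h)-hb_n(x+Z_h)\big|\le\int_0^h\Ee^x|b_n(X^n_s)-b_n(x+Z_h)|\,ds=o(h)
\]
uniformly in $x$. Using the Lipschitz property of $v$ and substituting $y=x+Z_h$, we obtain $\int(P^n_hv-v)\rho\,dx=I_1+I_2+o(h)$, where
\[
I_1=\int\big[v(y+hb_n(y))-v(y)\big]\,\Ee\rho(y-Z_h)\,dy,\qquad I_2=\int\Ee\big[v(x+Z_h)-v(x)\big]\rho(x)\,dx.
\]

The bracket in $I_1$ is at most $Ch$ in modulus and vanishes outside the support of $b_n$. By Rademacher's theorem and dominated convergence,
\[
I_1/h\to\int\rho\,\langle b_n,\nabla v\rangle\,dy=\int\langle J,\nabla v\rangle\,dy,
\]
because $\nabla v=0$ almost everywhere outside $B_n$.

For $v\in C_c^\infty(\R^d)$, Dynkin's formula for $Z$ and Lemma \ref{flux}(b), applied to $v(\cdot+Z_s)$, give
\[
I_2=-\int_0^h\!\!\int\big\langle\Ee J(y-Z_s),\nabla v(y)\big\rangle\,dy\,ds.
\]
This identity extends to our $v$, since its mollifications converge uniformly and their gradients converge in $L^1$. As $J$ is bounded and continuous, $I_2/h\to-\int\langle J,\nabla v\rangle\,dy$. This proves \eqref{first}.

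\emph{Step 2.} Let $f$ be Lipschitz with $0\le f\le1$. Let $\varepsilon>0$ and $n\ge\varepsilon^{-1/\beta}$, and put
\[
u_t=P^n_tf-\varepsilon(W+Kt),\qquad v_t=u_t^+.
\]
Then $v_t$ vanishes outside $B_n$, and it is Lipschitz by Proposition \ref{priola}. The first bound in \eqref{moment} gives $u_{t+h}\le P^n_hu_t\le P^n_hv_t$, and hence $v_{t+h}\le P^n_hv_t$. By \eqref{first}, for each $t\ge0$,
\[
\mu(v_{t+h})\le\mu(v_t)+o(h),\qquad h\downarrow0.
\]
The function $t\mapsto\mu(v_t)$ is continuous, since $X^n$ has no fixed jump times. Its upper right Dini derivative is nonpositive everywhere, so it is nonincreasing. Therefore
\[
\mu(P^n_tf)-\varepsilon\big(\mu(W)+Kt\big)\le\mu(v_t)\le\mu(v_0)\le\mu(f).
\]
By non-explosion, $P^n_tf\to P_tf$ pointwise. Letting $n\to\infty$ and then $\varepsilon\to0$, we get $\mu(P_tf)\le\mu(f)$. The same inequality for $1-f$ gives equality. Such functions $f$ determine a probability measure, so $\mu P_t=\mu$.
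\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, uniqueness and non-explosion of the solution, and the invariance of $\mu$, have been proved above. For \eqref{rate} we follow \cite{HM}.

Put $r=e^{-\kappa}$, $M=K/\kappa$ and $S=4M/(1-r)$. By Lemma \ref{small}, there is a measure $m$ of mass $p>0$ with $P_1(x,\cdot)\ge m$ whenever $W(x)\le S$. Set $\theta=p/(2M)$ and $\|\sigma\|=\int(1+\theta W)\,d|\sigma|$. This norm is equivalent to $\|\cdot\|_{\Var,V_0}$.

For $x,y\in\R^d$, write $s=W(x)+W(y)$. If $s\le S$, the common part $m$ cancels from $P_1(x,\cdot)-P_1(y,\cdot)$. So by \eqref{moment},
\[
\|P_1(x,\cdot)-P_1(y,\cdot)\|\le2-2p\I_{\{s\le S\}}+\theta(rs+2M)\le
\begin{cases}2-p+r\theta s,&s\le S,\\ 2+\frac{1+r}2\,\theta s,&s>S.\end{cases}
\]
In both cases this is at most $q(2+\theta s)$, for some $q\in(0,1)$ independent of $x$ and $y$.

Let $\sigma$ be a nonzero signed measure of total mass zero with $\|\sigma\|<\infty$. Integrating the last bound against $\sigma^+(dx)\,\sigma^-(dy)/\sigma^+(\R^d)$ gives $\|\sigma P_1\|\le q\|\sigma\|$. Also, $\|\sigma P_t\|\le(1+\theta M)\|\sigma\|$ for all $t\ge0$, by \eqref{moment}. If $\mu_0(W)<\infty$, we take $\sigma=\mu_0-\mu$ and use Proposition \ref{inv} to get
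\[
\|\mu_0P_t-\mu\|\le(1+\theta M)\,q^{\lfloor t\rfloor}\|\mu_0-\mu\|\le C\mu_0(W)\,q^t.
\]
This is \eqref{rate} with $\lambda=-\log q$.

Finally, for an arbitrary $\mu_0$, dominated convergence gives
\[
\|\mu_0P_t-\mu\|_{\Var}\le\int\|P_t(x,\cdot)-\mu\|_{\Var}\,\mu_0(dx)\to0.
\]
In particular, every invariant probability measure equals $\mu$.
\end{proof}

\end{document}
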